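# Crystals of identical droplets in the exact ground state of trapped dipolar bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that pair forces alone can make the exact ground state of harmonically trapped dipolar bosons a crystal of identical self-bound droplets. For dipoles with an $r^{-12}$ core, tilted slightly beyond the critical angle, the droplets form a chain. For dipoles along the axis of a pancake trap, with an isotropic shoulder added to the core, they form a triangular array. The droplet size is fixed by a one-dimensional problem and grows as the $4/3$ power of the axial oscillator length. The number of droplets is linear in the number of atoms $N$, and the errors per droplet are uniform in $N$. At fixed reduced trap parameters, crystals occur for arbitrarily small core radius.

---

Condensates of Cr, Dy and Er [1] have made it possible to study quantum gases dominated by dipolar forces. Two dipoles polarized along $\hat{\mathbf p}$ interact through

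$$V_{dd}(\mathbf r)=\frac{C_{dd}}{4\pi}\,\frac{1-3(\hat{\mathbf p}\cdot\hat{\mathbf r})^2}{r^3},\tag{1}$$

which attracts them head to tail and repels them side by side. In a trapped Dy gas this competition produces ordered arrays of droplets [2]. Such arrays are usually modeled by the Gross–Pitaevskii equation with a Lee–Huang–Yang correction [3].

Macia, Sánchez-Baena, Boronat and Mazzanti [4] found droplet crystals in Monte Carlo simulations of a few hundred bosons interacting only through (1) and a core $(\sigma/r)^{12}$. They reported a narrow window, $0.24\le\sigma\le0.28$, and a droplet number linear in $N$ in one of their two multi-droplet traps. Cinti and Boninsegni [5] disputed the window. They argued, and found numerically, that at small $\sigma$ the droplets become classical filaments that repel one another. Later work treated planar geometries [6] and tilted dipoles [7].

Rigorous results include the derivation of the dipolar Gross–Pitaevskii energy [8] and, closest in spirit to ours, Muratov's crystallization theorem for the classical planar liquid drop model [9]. We know of no proof that a dipolar many-body Hamiltonian has a droplet crystal as its ground state.

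Here we give such a proof, following the filament picture of Ref. [5]. It assumes neither a density functional nor a form for the ground state. The main step excludes all competing structures, such as bundles, sheets and networks, for every $N$. This step needs the attraction to act in a narrow cone, so it does not reach the parameters simulated in Ref. [4].

In units of $r_0=mC_{dd}/(4\pi\hbar^2)$ and $\hbar^2/(mr_0^2)$, the Hamiltonian is

$$H=\sum_i\Big[-\tfrac12\nabla_i^2+V_{ho}(\mathbf r_i)\Big]+\sum_{i<j}\Big[(\sigma/r_{ij})^{12}+V_{dd}(\mathbf r_{ij})\Big].\tag{2}$$

We treat two three-dimensional settings. In both, $z$ is the droplet axis and is called height, $y\in\mathbb R^d$ denotes the weakly trapped directions, and $\xi$ denotes all the coordinates other than $y$.

*Setting T (tilted).* The Hamiltonian is exactly (2), with $d=1$ and $\xi=(z,w)$. The trap is tight along $w$, and $\hat{\mathbf p}=\sin\alpha\,\hat{\mathbf z}+\cos\alpha\,\hat{\mathbf w}$. We put $\delta=3\sin^2\alpha-1>0$, so $\alpha$ exceeds the critical angle $35.26^\circ$ [10].

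*Setting P (perpendicular).* The geometry is that of Ref. [4], with $d=2$, $\xi=z$ and $\hat{\mathbf p}=\hat{\mathbf z}$. An isotropic repulsion $(2-\delta)/r^3$, cut off at a finite range, is added to the core. The model of Ref. [4] is $\delta=2$.

Now measure lengths in $\ell=(4\sigma^{12}/\delta)^{1/9}$ and energies in $\delta/(2\ell^3)$. Then

$$H=-\frac{h^2}{2}\sum_i\nabla_i^2+\frac\lambda2\sum_i|y_i|^2+W,\qquad W=\sum_iU(\xi_i)+\sum_{i<j}V(\mathbf r_{ij}),$$

$$U=\frac{\nu z^2+\Lambda w^2}{2},\qquad V=\frac1{2r^{12}}+\frac2\delta\,\frac{1-3(\hat{\mathbf p}\cdot\hat{\mathbf r})^2+(2-\delta)\mathbf 1_{r<r_c}}{r^3}.\tag{3}$$

There is no $w$ in P, and $r_c=0$ in T. Here $h^2=2\ell/\delta\propto\sigma^{4/3}$ and $\nu=2\ell^5/(\delta a_z^4)$, with $a_z$ the axial oscillator length.

On the $z$ axis (within $r_c$ in P), $V$ equals $v(r)=\frac12r^{-12}-2r^{-3}$, whose minimum is $v(1)=-3/2$. Define

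$$e_m(\nu)=\min_{z_1,\dots,z_m}\Big[\sum_{i<j}v(|z_i-z_j|)+\frac\nu2\sum_iz_i^2\Big],\qquad\mu=\inf_m\frac{e_m}{m}.\tag{4}$$

Let $n$ be the minimizing $m$. A set $S$ of $n$ atoms with mean transverse position $Y_S$ is a *droplet* if:

- it lies in the ball of radius $R$ about $(y,\xi)=(Y_S,0)$, and
- no other atom lies in its *zone* $|y-Y_S|\le3R+2|\xi|$.

Distinct droplets are disjoint, and their centers are more than $2R$ apart.

For $N=nk$ atoms we parametrize the weak trap by a length $D$:

$$\lambda=\frac{2n}{\delta D^5k^{2/d}},\qquad J=\frac{2n^2}{\delta D^3},\qquad\epsilon=D^{-1/2}+(h^2D)^{1/3}.$$

A droplet is *regular* if no other droplet center is within $\sqrt D$ of its own. Let $k'$ be the number of regular droplets and $u_a=Y_a/D$ their scaled centers. Put

$$\mathcal R(u)=\sum_{a<b}|u_a-u_b|^{-3}+\tfrac12k^{-2/d}\sum_a|u_a|^2,$$

and let $M_k$ be its minimum over sets of $k$ points.

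**Theorem.** *There is $\nu_0>0$ such that, for all $0<\nu<\nu_0$ except isolated values, $n$ is unique. As $\nu\to0$,*

$$n=(\tau+o(1))\,\nu^{-1/3},\qquad3.28<\tau<3.30.\tag{5}$$

*Fix such a $\nu$ and $0<\delta<\delta_0$, where $\delta_0$ is an absolute constant in T and depends only on $\nu$ in P. Fix $\Lambda$ (in T) or $r_c$ (in P) large enough. Then there are $R,C,\epsilon_0$ such that, for every $k\ge1$ and $\epsilon\le\epsilon_0$, the ground state of $N=nk$ bosons has the following properties.*

*(i) The number of regular droplets obeys $0\le\langle N/n-k'\rangle\le C\epsilon D^{-3/2}\,N/n$.*

*(ii) If $E$ is the ground-state energy and $E_n$ is that of $n$ atoms at $\lambda=0$, then*

$$|E-kE_n-JM_k|\le C\epsilon Jk,\qquad\langle|\mathcal R(u)-M_k|\rangle\le C\epsilon k.$$

*(iii) Let $\epsilon\to0$ and $k\to\infty$ at any relative rate. In probability, the points $x_a=k^{-1/d}u_a$ have the limiting density $\varrho_*\propto(x_0^2-|x|^2)_+^{d/3}$. All but $o(k)$ droplets have their nearest neighbors at the sites of an equally spaced chain (T) or a triangular lattice (P) of that local density, with relative error $o(1)$.*

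For fixed $k$ and $\epsilon\to0$ there are thus exactly $N/n$ droplets, with probability tending to one. Every sufficiently small $\sigma$ is allowed, with any spacing $1\ll D\ll h^{-2}$.

We first determine the droplet size. The *excess* $\Delta\ge0$ of $m$ heights is their energy in (4) minus $\mu m$. Convexity arguments like the one below are classical for Lennard-Jones chains [11].

**Lemma 1.** *The claims about $n$ hold, and $\mu<0$. When $n$ is unique, $e_m-\mu m\ge\gamma_1m$ for all $m\ne n$, with $\gamma_1>0$. Given $r_*>0$, there are $\eta,c_1,C_1>0$, independent of $\nu<\nu_0$, with the following property. If $m$ heights are spaced by at least $r_*/2$ and $\Delta<\eta$, then they extend beyond both $\pm L$, where $L=c_1\nu^{-1/3}$, and $m\le C_1L$.*

*Proof.* A minimizer can be taken centered, so its trap energy is $(\nu/2m)\sum_{i<j}(z_i-z_j)^2$. Its gaps are at most 1, since shrinking a larger gap lowers the energy.

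Suppose $\nu m^2\le4$. The trap exerts a force at most $\nu m^2/8$ on each gap. Force balance on the smallest gap $b$ gives $6b^{-13}\le6\zeta(3)b^{-4}+\frac12$, so $b>0.95$. For gaps in $[0.95,1]$, the Hessian in the gap variables is at least

$$54-24(0.95)^{-5}\sum_{l\ge2}l^{-3}>47.$$

The minimizer is therefore unique, and $e_m$ is analytic on $0<\nu<4/m^2$.

The best uniform infinite chain has gap $\bar b=[\zeta(12)/\zeta(3)]^{1/9}\simeq0.9798$ and energy per atom $\bar e\simeq-1.917$. A piece of $m$ atoms has interaction energy $m\bar e-\sum_l\min(l,m)v(l\bar b)$. The last term, with its sign, increases to $B_0=2\zeta(2)\bar b^{-3}-\frac12\zeta(11)\bar b^{-12}\simeq2.8586$.

At this piece, the derivative of the interaction with respect to gap $i$ is $G_m-G_i-G_{m-i}$, where

$$0\le G_i=\sum_{l>i}(l-i)v'(l\bar b)\le\bar b^{-4}i^{-2}.$$

The squared norm of the gradient is thus at most $2.56+o(1)$. By strong convexity, $B_m=e_m(0)-m\bar e$ lies in $[2.83,2.86]$ for large $m$. For bounded $\nu m^3$, the minimizing gaps differ from $\bar b$ by a vector of bounded Euclidean norm. Hence

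$$z_i=\bar b\,\big(i-\tfrac{m+1}2\big)+O(\sqrt m).\tag{6}$$

For fixed $p$, the $\nu=0$ minimizer contains $2p$ consecutive gaps within $C\sqrt{p/m}$ of $\bar b$. Insert $m'-m$ gaps $\bar b$ in their middle. Only $O(l)$ pairs of $l$th neighbors straddle a junction, so $B_{m'}\le B_m+C(\sqrt{p/m}+1/p)$. Hence $B_m$ converges to some $B$.

Joining two minimizers across a unit gap shows that $e_m(0)-\frac32$ is subadditive, so $e_m(0)\ge m\bar e+\frac32$. Monotonicity in $\nu$, the bound on the gaps and the uniform trial chain now give

$$e_m\ge m\bar e+\tfrac32+c\,m\min(\nu m^2,1),\qquad\mu\le\bar e+C\nu^{2/3}.\tag{7}$$

For small $\nu$, (7) shows that $\mu$ is negative and attained, and that $\gamma_1>0$ when $n$ is unique. It also shows that $\Delta<1$ confines $m\nu^{1/3}$ to a fixed compact subset of $(0,\infty)$. In that range (6) gives $e_m=m\bar e+B+\nu\bar b^2m^3/24+o(1)$. Minimizing $e_m/m$ proves (5), with $\tau^3=12B/\bar b^2$.

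Suppose two sizes $m<m'$ both minimize. For small $\nu$ they are large, with $m'<\sqrt2\,m$ and $\nu<4/m'^2$. Consider the auxiliary value $\nu'=2/m^2$ and $m<j\le m'$. Removing the outermost atom gives $e_j-e_{j-1}\ge-1.98+0.11\nu'(j-1)^2$, while $e_j/j\le\bar e+B_0/j+\nu'j^2/24$. The first bound exceeds the second for large $j$, so $e_j/j>e_{j-1}/(j-1)$ at $\nu'$. The analytic function $e_m/m-e_{m'}/m'$ is therefore not identically zero. Locally in $\nu$ only finitely many sizes compete, so ties are isolated.

Finally, centering a set of heights with mean $\bar z$ shows that $\Delta\ge\nu m\bar z^2/2$. Both extreme heights are at least $r_*(m-1)/4$ from $\bar z$. Since $m\asymp\nu^{-1/3}$, a small $\eta$ gives the last claim. ∎

We now turn to arbitrary configurations $X$ in three dimensions. Call $X$ *pruned* if $\frac12U(\xi_i)+\sum_{j\ne i}V(\mathbf r_{ij})<0$ for every atom. Any configuration can be pruned by deleting offending atoms one at a time, a standard device in crystallization proofs [12]. Each deletion lowers $W$ by at least $U(\xi_i)/2$. For a pair, $\theta$ denotes its angle to the $z$ axis, $z$ its height difference, and $\rho=r\sin\theta$.

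**Lemma 2.** *Let $\delta,\chi\in(0,1)$, and let $\Lambda$ or $r_c$ be large enough. In a pruned configuration,*

$$V\ge v(r)+\frac{\sin^2\theta}{\delta r^3}-\frac\chi{r^3}\quad\text{and}\quad r\ge r_*\quad\text{for each pair},\tag{8}$$

$$\sum_jr_{ij}^{-3}\le A,\qquad\sum_j\frac{\sin^2\theta_{ij}}{r_{ij}^3}\le3A\delta,\qquad|\xi_i|\le Z\quad\text{for each atom}.\tag{9}$$

*The constants $r_*$ and $A$ are absolute in T and depend only on $\nu$ in P. The constant $Z$ depends only on $\nu$.*

*Proof.* Let $s$ be the smaller of 1 and the least distance. Put $(t,\omega)=(\max|w_i|,\Lambda)$ in T and $(t,\omega)=(\max|z_i|,\nu)$ in P, and let $q=t/s$. Packing in a slab gives $\sum_jr_{ij}^{-3}\le Cs^{-3}\log(2+q)$.

Suppose $V\ge\frac12r^{-12}-Kr^{-3}$ on all pairs, with $K\ge1$. The pruning condition, at the closest pair and at the atom attaining $t$, yields

$$s^{-9}\le CK\log(2+q),\qquad\omega q^2\le[CK\log(2+q)]^{14/9}.\tag{10}$$

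First take $K=4/\delta$, which is always valid. In T, (10) gives $q\to0$ as $\Lambda\to\infty$. Moreover $(\hat{\mathbf p}\cdot\hat{\mathbf r})^2\le\sin^2\alpha\cos^2\theta+4q$, so the bound on $V$ in (8) holds once $24q/\delta\le\chi$.

In P, (10) bounds $t$ independently of $r_c$, and we take $r_c$ to exceed ten times that bound. Pairs with $r<r_c$ have $V=v+6\sin^2\theta/(\delta r^3)$, and the others have $\cos^2\theta\le1/25$. Both satisfy the bound on $V$ in (8).

We may now use (10) with $K=3$, which gives $r_*$ and $A$. The rest of (9) follows from the pruning condition and (8). ∎

Set $\kappa=1/64$, and call a pair *aligned* if $\rho\le\kappa|z|$. Fix $g\ge1/\kappa$. By (9), every pair with $r\le2g$ is aligned when $\delta$ is small. Link two atoms if $|z|\le g$ and $\rho\le g$, and call the connected components *filaments*.

A shortest path of links is monotone in height, because the two neighbors of a turning point would be linked to each other. Any two atoms of a filament are therefore aligned, and consecutive heights differ by between $r_*/2$ and $g$. Let $\Delta(F)$ be the excess of the heights of $F$. A *cross pair* has its atoms in different filaments.

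**Lemma 3.** *There are $g$ and $\delta_0$, depending only on $r_*$ and $A$, such that for $\delta<\delta_0$ every pruned configuration of Lemma 2 satisfies*

$$W(X)-\mu|X|\ge\frac12\sum_F\Delta(F)+\sum_{\rm cross}r^{-3}-\chi A|X|.\tag{11}$$

*Proof.* Here $C$ depends only on $r_*$. Let $\Sigma_\parallel$ and $\Sigma_\perp$ be the sums of $r^{-3}$ over aligned and nonaligned cross pairs. Call $F$ *good* if $\Delta(F)<\eta$, and let $f$ be the number of other filaments. The *span* of $F$ is the interval between its extreme heights. An aligned cross pair is *covered* if the height of one atom lies in the span of the other's filament, and *open* otherwise. We split $\Sigma_\parallel$ into three parts.

*Covered pairs.* Fix $F$ and an atom $j\notin F$ with height in its span. Let $i$ be the nearest atom of $F$ aligned with $j$, at distance $b$. The atoms of $F$ aligned with $j$ differ from it in height by at least $b/2$, so they contribute at most $C/b^2$.

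Atoms of $F$ with heights between $z_j$ and $z_i$ are within transverse distance $2\kappa b$ of $j$. One of them is within height $g$ of $j$ and is not linked to it, so $2\kappa b>g$. At least $2\kappa b/g$ of them are then within height $4\kappa b$ of $j$, hence within distance $6\kappa b<b$. By the choice of $b$ they are not aligned with $j$, and they contribute at least $1/(Cgb^2)$. Summing over $j$ and $F$, covered pairs contribute at most $Cg\Sigma_\perp$.

*Open pairs between two good filaments.* Both spans contain $[-L,L]$, so an aligned pair with heights of equal sign is covered. An open pair thus has one height above $L$ and one below $-L$. Let $b\ge2L$ be the least length of an open pair of these two filaments. By Lemma 1 their open pairs contribute at most $CL^2/b^3$.

Both diameters are at most $CgL$, so every pair between the two filaments has length at most $Cgb$. At least $(L/g)^2$ of these pairs have both heights nonnegative, and each of those is covered or nonaligned. Comparing the sums and using the previous case, this part totals at most $Cg^6\Sigma_\perp$.

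*Other open pairs.* Let $P(s)$ count those of length at most $s$, and let $T(s)$ count all cross pairs of length at most $s$. Both vanish for $s\le g$. In a pair counted by $P(s)$, one atom belongs to a filament that is not good and lies within height $s$ of one of its ends. Mark all such atoms. There are at most $Csf$ of them.

Tile space by cubes $Q$ of side $\kappa s\ge1$. Let $Q$ hold $m_Q$ atoms, $t_Q$ marked atoms and $T_Q$ cross pairs. One filament puts at most $m_1=C\kappa s$ atoms in a cube. Hence $m_Q>2m_1$ implies $T_Q\ge m_Q(m_Q-m_1)/2\ge m_Q^2/4$. For any two cubes it follows that

$$t_Qm_{Q'}\le2m_1t_Q+4T_Q+4T_{Q'}.$$

Aligned pairs of length at most $s$ join a given cube to at most $20/\kappa$ cubes. Summation gives

$$P(s)\le Cs^2f+(160/\kappa)\,T(2\kappa s).$$

Integrate against $3s^{-4}ds$ over $s>g$. This part is at most $Cf/g+1280\kappa^2(\Sigma_\parallel+\Sigma_\perp)$, and $1280\kappa^2<\frac12$.

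Together the three parts give

$$\Sigma_\parallel\le Cg^6\Sigma_\perp+Cf/g.\tag{12}$$

It remains to sum (8). Its last term costs at most $\chi A|X|$. Within a filament, $r-|z|\le r\sin^2\theta$ and $v'\ge-6|z|^{-13}$ on $[|z|,r]$. So $v(r)+\sin^2\theta/(\delta r^3)\ge v(|z|)$ once $1/\delta\ge96(r_*/2)^{-9}$. Nonaligned pairs have $\sin^2\theta\ge\kappa^2/2$. Therefore

$$W-\mu|X|+\chi A|X|\ge\sum_F\Delta(F)+(\Sigma_\parallel+\Sigma_\perp)+\Big(\frac{\kappa^2}{2\delta}-3\Big)\Sigma_\perp-3\Sigma_\parallel.$$

Insert (12), choose $g$ with $3C/g\le\eta/2$, and then choose $\delta_0$ small. Since $\eta f\le\sum_F\Delta(F)$, (11) follows. ∎

Choose $R=4(Z+n)$. Every filament of a pruned configuration then lies within $R/2$ of its center $(Y_F,0)$.

**Lemma 4.** *For $\Lambda$ or $r_c$ large enough there is $\gamma>0$ such that every finite configuration satisfies*

$$W(X)\ge\sum_aW(S_a)+\sum_{a<b}I_{ab}+(\mu+\gamma)N_0.\tag{13}$$

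*Here $S_a$ are its droplets, $I_{ab}$ are their mutual interactions, and $N_0$ counts the remaining atoms. The same holds with $R/2$ in place of $R$.*

*Proof.* Prune $X$ to $X'$. Each deletion lowers $W-\mu|X|$ by at least $c(1+|\xi|^2)$. An atom of $X'$ can fail to lie in a droplet of $X$ for three reasons.

1. Its filament has size different from $n$. Then $\Delta(F)\ge\gamma_1|F|$.
2. Another atom of $X'$ lies in the zone of its filament. Then it belongs to a cross pair with $r\le7R$.
3. A deleted atom lies in that zone. Since $X'$ is $r_*$-separated and has $|\xi|\le Z$, a deleted atom at $\xi$ affects at most $C(1+|\xi|)^d$ atoms in this way, and $d\le2$.

Thus (11) gives

$$W(X)\ge(\mu-\chi A)|X|+2\gamma N_0,\tag{14}$$

with $\gamma$ independent of $\chi$. We may assume $2\gamma\le(7R)^{-3}$ and take $\chi A\le\gamma$.

If $i$ is in a droplet and $j$ is outside it, then $|y_i-y_j|\ge2|\xi_i-\xi_j|$. So $(\hat{\mathbf p}\cdot\hat{\mathbf r})^2\le1/5$ and $V\ge r^{-3}$.

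Apply (14) to the set $X_0$ of atoms in no droplet of $X$. A droplet of $X_0$ must have an atom of some $S_a$ in its zone, which repels each of its atoms by at least $(7R)^{-3}$. Hence $W(X_0)$ plus the interaction of $X_0$ with the $S_a$ is at least $(\mu+\gamma)N_0$. ∎

We can now count the droplets in the quantum ground state. From here on, constants may depend on $\nu,\delta,\Lambda,r_c$, but not on $k,h,D$.

*Proof of (i) and (ii).* For $n$ atoms, separate $Y_S$ from the internal coordinates. Let $\Omega_R$ be the bounded convex set of internal coordinates with all atoms within $R$ of $(Y_S,0)$. Let $E^-$ and $E^+$ be the lowest Neumann and Dirichlet energies on $\Omega_R$ at $\lambda=0$. A trial state concentrated at the chain minimizing (4) gives $E^+\le n\mu+o(1)$ as $h\to0$. So $E^-\le E^+\le n(\mu+\gamma/2)$ for small $\epsilon$.

By Lemma 4, $W\ge n(\mu+\gamma)$ outside $\Omega_{R/2}$. The normalized Neumann ground state $\psi$ obeys Agmon's inequality [13],

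$$\int\Big(W-E^--\frac{h^2}2|\nabla\phi|^2\Big)e^{2\phi}\psi^2\le0.$$

Taking $\phi=\sqrt{n\gamma/2}\,\operatorname{dist}(\cdot,\Omega_{R/2})/h$ gives $\int e^{2\phi}\psi^2\le C$. Cutting $\psi$ off outside $\Omega_{3R/4}$ then yields

$$E^+-E^-\le Ce^{-c/h}\le C\epsilon J.\tag{15}$$

The last step uses $D\le h^{-2}$.

We also need an insertion bound. Given fewer than $k$ points in $\mathbb R^d$, at least half of the ball $|u|\le k^{1/d}$ is farther than $1/4$ from all of them. Averaging over that region shows that a point can be added while raising $\mathcal R$ by at most a constant $C_0$. Consequently

$$M_k\le C_0k,\qquad\mathcal R(u)\ge M_k-C_0(k-k').\tag{16}$$

Removing and reinserting a point also shows that minimizers have separation at least $c>0$, uniformly in $k$.

For the upper bound, put a Dirichlet droplet at each $Du_a$, with $u$ a minimizer. Give each center an even wave packet of radius $\beta D$, and symmetrize. The permuted terms have disjoint supports. By (3),

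$$I_{ab}=\frac{2n^2}{\delta|Y_a-Y_b|^3}\Big[1+O\big(|Y_a-Y_b|^{-1}\big)\Big]\tag{17}$$

at large distance. Each packet costs at most $Ch^2/(\beta D)^2$ in kinetic energy. With $\beta=(h^2D)^{1/3}$,

$$E\le kE^++JM_k+C\epsilon Jk.\tag{18}$$

For the lower bound, keep only the internal kinetic energy of the droplets in each configuration. Nothing is counted twice, because droplets are disjoint. Fix a set $S$ of $n$ labels, its center $Y_S$, and all other atoms. The internal coordinates for which $S$ is a droplet then form either the empty set or all of $\Omega_R$. Integrating over them bounds the internal kinetic energy plus $W(S)$ below by $E^-$. With (13) and $N=nk$,

$$E\ge kE^-+\Big\langle\frac\gamma2N_0+\sum_{a<b}I_{ab}+\frac{n\lambda}2\sum_a|Y_a|^2\Big\rangle.$$

For $k=1$ and $\lambda=0$, the same argument gives $E^-\le E_n\le E^+$.

All the $I_{ab}$ are positive, and each droplet that is not regular costs at least $cD^{-3/2}$. Using (17) for the regular ones,

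$$E\ge kE^-+J\big\langle(1-CD^{-1/2})\mathcal R(u)+cD^{3/2}(k-k')\big\rangle.\tag{19}$$

Equations (15), (16), (18) and (19) give the energy formula. They also give

$$\big\langle[\mathcal R(u)-M_k+C_0(k-k')]+D^{3/2}(k-k')\big\rangle\le C\epsilon k.$$

Both terms are nonnegative, and (i) and (ii) follow. ∎

These estimates also describe a single droplet. It is self-bound in the weak directions, since $E_n\le n(\mu+\gamma/2)$, whereas any configuration of $n$ atoms outside $\Omega_R$ has $W\ge n(\mu+\gamma)$.

Moreover $\langle W\rangle\le E\le N(\mu+o(1))$. Pruning and (11) then show that the heights in a typical droplet approach the unique minimizer of (4) as $\epsilon\to0$, followed in T by $\Lambda\to\infty$. By (5) and (6), the size and length of this chain both scale as $\nu^{-1/3}\propto a_z^{4/3}$. In the present regime this replaces the linear dependence of the height on $a_z$ assumed in Ref. [4].

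To identify the lattice we use universal optimality. Let $\mathbb L$ be $\mathbb Z$ for $d=1$ and the triangular lattice of unit density for $d=2$. For each $t>0$, any periodic set of density $\varrho$ has a mean of $\sum_{b\ne a}e^{-t|u_a-u_b|^2}$ per point of at least

$$\Theta(t,\varrho)=\sum_{0\ne p\in\mathbb L}e^{-t|p|^2\varrho^{-2/d}}.$$

This is proved in Ref. [14] for $d=1$ and in the preprint [15] for $d=2$. It enters only part (iii). The argument below combines the local density analysis of Ref. [16] with the use of equality for all Gaussians, as in Ref. [17].

*Proof of (iii).* By (i), (ii) and Markov's inequality, it suffices to treat sequences of $k-o(k)$ points with $\mathcal R(u)\le M_k+o(k)$. Along a subsequence,

$$k^{-1}\sum_a\delta_{x_a}\to\mathfrak m,\qquad k^{-1}\sum_{a\ne b}\delta_{(x_a,|u_a-u_b|)}\to\Pi.$$

The trap term makes $\mathfrak m$ a probability measure. The second limit is vague convergence on $\mathbb R^d\times(0,\infty)$. It extends to Gaussians in the distance $r$, because the $r^{-3}$ energy per point is bounded.

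Take a closed cube $Q$ with $\mathfrak m(\partial Q)=0$. Repeat periodically the points $u_a$ with $x_a\in Q$, leaving corridors of width $k^{1/(2d)}$. The Gaussian interaction between copies tends to zero, so

$$\int_{x\in Q}e^{-tr^2}d\Pi\ge\mathfrak m(Q)\,\Theta\big(t,\mathfrak m(Q)/|Q|\big).$$

Integrate using $r^{-3}=(2/\sqrt\pi)\int_0^\infty t^{1/2}e^{-tr^2}dt$. This bounds $\sum_Q\mathfrak m(Q)^{1+3/d}|Q|^{-3/d}$ on arbitrarily fine grids, so $\mathfrak m$ has a density $\varrho$. Lebesgue differentiation gives the inequality of measures

$$\int_re^{-tr^2}\,\Pi(dx,dr)\ge\varrho(x)\,\Theta(t,\varrho(x))\,dx.\tag{20}$$

Integrating in $t$ again,

$$\liminf\frac{\mathcal R(u)}k\ge\int\Big(c_d\varrho^{1+3/d}+\tfrac12|x|^2\varrho\Big)dx,\qquad c_d=\tfrac12\sum_{0\ne p\in\mathbb L}|p|^{-3}.$$

Conversely, fill small cubes with pieces of the lattice, separated by corridors of unit width in $u$. Their mutual interaction is $o(k)$ because $3>d$. So $\limsup M_k/k$ is at most the minimum of this functional over probability densities.

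Its unique minimizer is $\varrho_*$. Hence $\varrho=\varrho_*$, and (20) is an equality for almost every $t$. Uniqueness of the Laplace transform gives

$$\Pi(dx,dr)=\varrho_*(x)\,dx\sum_{0\ne p\in\mathbb L}\delta_{|p|\varrho_*(x)^{-1/d}}(dr).$$

The local distribution of pair distances is therefore exactly that of the lattice.

Let $b(x)$ be the local lattice spacing, fix a small $\beta>0$, and work on a compact set where $\varrho_*>0$. Only $o(k)$ points have a neighbor closer than $(1-\beta)b$. Delete them. The argument above applies to the remaining points and gives the same $\Pi$.

Each remaining point has at most two ($d=1$) or six ($d=2$) neighbors within $(1+\beta)b$, and the mean number tends to that maximum. All but $o(k)$ points attain it, so their neighbors are within $O(\beta)b$ of lattice positions. Since the remaining points are separated, restoring the deleted points and the nonregular droplets affects only $o(k)$ of them. Letting $\beta\to0$ and enlarging the compact set completes the proof. ∎

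A comparison with the simulations requires extrapolating (5) to $\delta=2$, which the theorem does not justify. For $\sigma=0.28$ and $a_z=0.6$ it gives $\nu\simeq2.3\times10^{-3}$ and $n\simeq25$. The classical configurations reported in Ref. [5] have five filaments for $N=120$ and eight for $N=180$, or 24 and 22.5 atoms each. The quantum simulations [4,5] find fewer and larger droplets at this $\sigma$, where $h\simeq0.44$ is not small.

In summary, two-body dipolar Hamiltonians have exact ground states made of $N/n$ identical self-bound droplets with local crystalline order, up to a vanishing fraction of defects. The droplet size and the droplet number can both be arbitrarily large. In both settings, at fixed reduced trap parameters, the range of core radii has no lower edge, as Ref. [5] argued for $\delta=2$. We have not evaluated $\delta_0$, and we make no claim about long-range order or superfluidity. Extending the result to the untilted model without a shoulder requires the classical inequality (13) at $\delta=2$, which remains open.

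**References**

[1] A. Griesmaier *et al.*, Phys. Rev. Lett. **94**, 160401 (2005); M. Lu *et al.*, *ibid.* **107**, 190401 (2011); K. Aikawa *et al.*, *ibid.* **108**, 210401 (2012).

[2] H. Kadau *et al.*, Nature **530**, 194 (2016).

[3] F. Wächtler and L. Santos, Phys. Rev. A **93**, 061603 (2016); D. Baillie and P. B. Blakie, arXiv:1712.08610.

[4] A. Macia, J. Sánchez-Baena, J. Boronat and F. Mazzanti, Phys. Rev. Lett. **117**, 205301 (2016).

[5] F. Cinti and M. Boninsegni, arXiv:1703.10291.

[6] Y. Kora and M. Boninsegni, arXiv:1902.08256.

[7] M. Wenzel *et al.*, arXiv:1706.09388; J. Sánchez-Baena, arXiv:2504.02485.

[8] A. Triay, arXiv:1703.03746.

[9] C. B. Muratov, arXiv:2612.33577.

[10] A. Macia, J. Boronat and F. Mazzanti, Phys. Rev. A **90**, 061601(R) (2014).

[11] C. S. Gardner and C. Radin, J. Stat. Phys. **20**, 719 (1979).

[12] F. Theil, Commun. Math. Phys. **262**, 209 (2006).

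[13] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[14] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[15] OpenAI, *Universal optimality of the triangular lattice*, preprint (2026), github.com/openai/math.

[16] D. P. Hardin, E. B. Saff and O. V. Vlasiuk, arXiv:1605.03840.

[17] M. Faulhuber and P. Petersen, arXiv:2611.06278.
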